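# Dual Superconformal Invariance Without Momentum Twistors

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Grassmannian integral of ${\cal N}=4$ SYM displays its dual superconformal symmetry after a change of variables to momentum supertwistors. This works only in chiral superspace, and an analogue for the $OSp(6|4)$ symmetry of ABJM theory has been sought since 2010. We give one construction that covers ABJM theory and ${\cal N}=4$ SYM in both chiral and non-chiral superspace. Each cell of the Grassmannian determines a fixed null polygon in an auxiliary space. Its on-shell form is an integral over the linear relations that carry this polygon to the physical one. The dual group acts linearly on these relations, so its finite transformations are manifest. We obtain a closed formula for the form of every ABJM cell directly from its chord diagram, and we prove that covariant momentum supertwistors do not exist in that theory.

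---

The leading singularities of planar ${\cal N}=4$ SYM and of ABJM theory are generated by two similar integrals [1,2]:

$$
{\cal L}^{\rm SYM}=\int\frac{d^{k\times n}C}{{\rm vol\,GL}(k)}\,\frac{\delta(C\tilde\Lambda)}{M_1\cdots M_n}\int d\rho\;\delta(\Lambda-\rho C), \tag{1}
$$

$$
{\cal L}^{\rm ABJM}=\int\frac{d^{k\times 2k}C}{{\rm vol\,GL}(k)}\,\frac{\delta(CC^T)\,\delta(C\Lambda)}{M_1\cdots M_k}. \tag{2}
$$

Here $M_a$ is the minor of the $k$ consecutive columns starting at $a$. In (1), $\Lambda_a\in\mathbb C^{2|q}$ and $\tilde\Lambda_a\in\mathbb C^{2|4-q}$. Chiral superspace is $q=0$, and the non-chiral superspace of [3] is $q=2$. In (2), $n=2k$ and $\Lambda_a=(\lambda_a|\eta_a)\in\mathbb C^{2|3}$. The dual coordinates are supermatrices defined by

$$
X_a-X_{a+1}=\tilde\Lambda_a\Lambda_a\quad\text{(SYM)},\qquad X_a-X_{a+1}=\Lambda_a\Lambda_a^T\quad\text{(ABJM)}. \tag{3}
$$

In ABJM theory $X_a$ is graded symmetric, and its blocks are the coordinates $(x,\theta,y)$ of Huang and Lipstein [4].

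For $q=0$, Arkani-Hamed, Cachazo and Cheung [5] transformed (1) into the momentum twistor integral of Mason and Skinner [6], which makes the dual symmetry manifest. Their derivation was streamlined in [7] and extended to positive geometries, including loops, in [8].

ABJM theory has resisted this treatment. The symmetry itself is known: (2) is Yangian invariant after integration by parts [2], and the tree amplitudes are dual superconformal by recursion [4,9]. But Lee [2] found no supertwistor interpretation for the variables produced by the method of [5], and Huang and Lipstein [4] asked how (2) encodes the dual symmetry. The closest result is that of Elvang et al. [7], a momentum twistor integral whose metric is built from invariants of the bosonic subgroup $Sp(4)$. As far as we know, no form of (2) exhibits all of $OSp(6|4)$.

We will prove the following formula. *For every cell of (2), and for every cell of (1) with any $q$, the associated form ${\cal L}$ satisfies*

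$$
{\cal L}\;dX_1\,d\Lambda\;=\;\frac{1}{{\rm vol}\,H}\;\frac{dR}{(\Delta_1\cdots\Delta_n)^h},\qquad X_a=R\circ E_a, \tag{4}
$$

*with $h=1$ for SYM and $h=\frac12$ for ABJM.* Here $d\Lambda$ is the flat measure on all on-shell variables. The $E_a$ are fixed coordinate planes in $\mathbb C^n$, and $H$ is a group preserving them. The variable $R$ is a linear relation between $\mathbb C^n$ and the defining representation of the dual group, and the $\Delta_a$ are Berezinians. We first define these objects and show that the right side is covariant, and then prove the equality.

Throughout, an integral means a meromorphic Berezin form on the space of integration variables and external data that solve the delta functions. Equation (4) identifies two such spaces birationally, compatibly with the external data. It equates the forms up to a nonzero constant on each component, and we drop such constants below. Any contour or residue can therefore be carried from one side to the other. The kinematics is generic on the support of each cell, and we do not address collinear anomalies or integrated loops.

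Let us begin with the geometry. The dual group $G$ is $SL(4|4)$ or the identity component of $OSp(6|4)$. It acts on $V=V_1\oplus V_2$, which is $\mathbb C^{2|q}\oplus\mathbb C^{2|4-q}$ or $\mathbb C^{2|3}\oplus\mathbb C^{2|3}$ respectively. We identify a dual point $X:V_1\to V_2$ with its graph in $V$. In block notation,

$$
gX=(g_{21}+g_{22}X)(g_{11}+g_{12}X)^{-1},\qquad \sigma(g,X)={\rm Ber}(g_{11}+g_{12}X). \tag{5}
$$

The cells $\Pi_f$ of $G(k,n)$ are labelled by bijections $f:\mathbb Z\to\mathbb Z$ with $f(a+n)=f(a)+n$, $a\le f(a)\le a+n$ and $\sum_{a=1}^n(f(a)-a)=kn$ [10]. A plane with columns $c_a$ lies in $\Pi_f$ when $f(a)$ is the least $b\ge a$ such that $c_a\in{\rm span}(c_{a+1},\dots,c_b)$. Take $S=\mathbb C^n$ with basis $e_a=e_{a+n}$, and put

$$
E_b={\rm span}\{e_a:\ a<b\le f(a)\}. \tag{6}
$$

These $k$-planes are the Grassmann necklace of the cell, up to relabelling. Consecutive ones differ by at most one basis vector, so they form a null polygon. Given a subspace $R\subset S\oplus V$, define

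$$
R\circ E_a=\{v\in V:\ (e,v)\in R\text{ for some }e\in E_a\}.
$$

Let $E_1^c$ be the coordinate complement of $E_1$. We take $R$ to be the graph of a supermatrix

$$
\begin{pmatrix}B&\tilde\Phi\\ \Phi&X\end{pmatrix}:\ E_1^c\oplus V_1\longrightarrow E_1\oplus V_2, \tag{7}
$$

and $dR$ to be the flat measure on its entries. For SYM the matrix is arbitrary. For ABJM it is graded symmetric, which means that $R$ is Lagrangian once $S$ is given the symplectic form specified below. Using the basis of $R$ supplied by (7), set

$$
\Delta_a={\rm Ber}\big(R\to S/E_a\oplus V/V_2\big),\qquad \Omega=\frac{dR}{(\Delta_1\cdots\Delta_n)^h}. \tag{8}
$$

The covariance of $\Omega$ is a count of weights. A transformation $g$ of $S\oplus V$ of unit Berezinian, orthosymplectic in the ABJM case, acts on (7) by the analogue of (5). Its differential is

$$
\delta R\mapsto\big(g_{22}-(gR)g_{12}\big)\,\delta R\,(g_{11}+g_{12}R)^{-1},
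$$

and both outer factors have Berezinian $\sigma^{-1}$, where $\sigma=\sigma(g,R)$. On arbitrary supermatrices the Jacobian is $\sigma^{-{\rm sdim}(S\oplus V)}=\sigma^{-n}$. On graded symmetric ones it is $\sigma^{-({\rm sdim}R+1)}=\sigma^{-k}$, because $R$ has dimension $(k+2|3)$. In both cases this equals $\sigma^{-nh}$.

Restoring the transported basis of $R$ to the form (7) multiplies each $\Delta_a$ by $\sigma^{-1}$. These factors cancel the Jacobian in $\Omega$. In particular, $\Omega$ does not depend on which vertex is used as the base of the chart.

Now let $g\in G$ act on $V$ alone, and consider the exact sequence

$$
0\to R\cap(E_a\oplus V)\to R\to S/E_a\to0 .
$$

Its first term is isomorphic to $X_a=R\circ E_a$. The transformation leaves the map to $S/E_a$ unchanged and multiplies the map $X_a\to V/V_2$ by $g_{11}+g_{12}X_a$. Hence

$$
(gR)\circ E_a=gX_a,\qquad g^*\Omega=\prod_{a=1}^n\sigma(g,X_a)^{-h}\;\Omega . \tag{9}
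$$

This is dual superconformal covariance, with weight $h$ at every vertex. Square roots are continued from the identity.

Division by ${\rm vol}\,H$ means the Faddeev–Popov prescription, that is, contraction with a basis of generators of $H$. Since $H$ acts only on $S$, it commutes with $G$, and (9) survives the division. The contracted form descends to the quotient provided it is $H$-invariant. For unipotent elements of $H$ this follows from the count above. For ABJM, $H$ also contains a torus, which we will check separately.

We now prove (4) for SYM. Take $H=H_f$ to be the unipotent group generated by

$$
e_b\mapsto e_b+z\,e_a\qquad\text{for }a<b\le f(b)<f(a). \tag{10}
$$

It has one generator for each inversion of $f$, and it preserves all the planes (6).

Let $W\subset S$ be the graph of $B$. Then $\Delta_a=\det(W\to S/E_a)$ depends only on $B$. Let $P_a$ be the projection onto $W$ along $E_a$, and let $Q_a=1-P_a$. Regarding $\Phi$ as a map on $W$, the definition of $R\circ E_a$ gives

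$$
X_a=X-\Phi P_a\tilde\Phi,\qquad X_1=X. \tag{11}
$$

The difference $P_{a+1}-P_a$ kills $W$ and every basis vector of $E_{a+1}$ other than $e_a$. Writing $e_a^*$ for the dual basis, we get

$$
P_{a+1}-P_a=w_a\,c_a,\qquad w_a=-P_ae_a,\qquad c_a=e_a^*Q_{a+1}. \tag{12}
$$

Thus (3) holds with $\tilde\Lambda_a=\Phi w_a$ and $\Lambda_a=c_a\tilde\Phi$. The covectors $c_a$, restricted to $E_1$, are the columns of a $k\times n$ matrix $C$. The map $W\mapsto C$ is a form of the twist of Muller and Speyer, in the extension considered by Fraser and Sherman-Bennett [11].

These variables transform correctly. The covector $\Lambda_a$ sends $v\in X_{a+1}$ to $e_a^*(e)$, where $(e,v)\in R$ and $e\in E_{a+1}$. The vector $\tilde\Lambda_a$ is the class in $V/X_a$ of any $v$ related to an element of $-e_a+E_a$. Both descriptions commute with $G$. Both are also unchanged by $H_f$, which shifts $e_a$ only by vectors in $E_a$, and $e_a^*$ only by covectors vanishing on $E_{a+1}$. For the same reason the plane $C$ is $H_f$-invariant.

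For $1\le a\le n$, the vector $e_a$ lies in $E_1$ exactly when $f(a)>n$. From (6) and (12),

$$
c_a(e_b)=\delta_{ab}\quad(b\le a,\ e_a,e_b\in E_1),\qquad e_b^*(w_a)=-\delta_{ab}\quad(b\ge a,\ e_a,e_b\in E_1^c).
$$

So $C$ and $w=(w_1,\dots,w_n)$ have complementary maximal minors equal to $\pm1$. They are orthogonal, since (12) gives $\sum_bw_bc_b=0$. It follows that $\delta(C\tilde\Lambda)\,d\tilde\Lambda=d\Phi$, while $\rho$ in (1) is just $\tilde\Phi$.

Next, $C$ lies in $\Pi_f$. Suppose $f(a)<a+n$, and apply $e_a^*$ to $\sum_{b=a}^{a+n-1}w_bc_b=0$. The coefficient $e_a^*(w_b)$ is $-1$ for $b=a$ and vanishes for $b>f(a)$. Hence $c_a\in{\rm span}(c_{a+1},\dots,c_{f(a)})$, which also holds trivially if $f(a)=a+n$. The permutation of $C$ is therefore pointwise at most $f$. Since $C$ has rank $k$, the two have the same sum and must coincide.

It remains to show that $W\mapsto C$ is birational modulo $H_f$, and that

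$$
\frac{dB}{{\rm vol}\,H_f\;\Delta_1\cdots\Delta_n}=\pm\,\omega_f(C), \tag{13}
$$

where $\omega_f$ is the residue on $\Pi_f$ of the measure in (1). We use two standard facts [12]. First, $\omega_f$ is invariant under rescaling columns. Second, suppose $f(a)>f(a+1)$, and let $f'$ be obtained by exchanging these two values. Then the bridge $c_{a+1}\mapsto c_{a+1}+\alpha c_a$ is a birational map $\Pi_f\times\mathbb C\to\Pi_{f'}$, under which $\omega_{f'}=\pm\,\omega_f\wedge d\alpha/\alpha$.

To compare the polygons of $f$ and $f'$, exchange the names of $e_a$ and $e_{a+1}$ in the latter. They then differ at a single vertex: $E'_{a+1}$ contains $e_{a+1}$ in place of $e_a$. The group $H_f$ has one more generator than $H_{f'}$, namely $e_{a+1}\mapsto e_{a+1}+ze_a$. The function

$$
\alpha=c_a(e_{a+1})=\pm\,\Delta'_{a+1}/\Delta_{a+1}
$$

is $H_{f'}$-invariant, and the extra generator sends it to $\alpha-z$. So the quotient by $H_{f'}$ is the quotient by $H_f$ times the $\alpha$-line. In passing from $f$ to $f'$, the left side of (13) acquires the factor $d\alpha/\alpha$.

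Only two columns change. Using $Q_{a+2}=Q_{a+1}-w_{a+1}c_{a+1}$ and $e_a^*(w_{a+1})=\alpha$, we find

$$
c'_a=e_{a+1}^*Q'_{a+1}=c_a/\alpha,\qquad c'_{a+1}=e_a^*Q_{a+2}=c_a-\alpha\,c_{a+1}.
$$

This is a rescaling of the two columns by $1/\alpha$ and $-\alpha$, followed by the bridge. Therefore the claim holds for $f$ if and only if it holds for $f'$.

Each such step removes an inversion, so every $f$ is connected to the top cell $f(a)=a+k$. It is then enough to check one cell. Choose one with every $f(a)\in\{a,a+n\}$. All the $E_a$ coincide, all $\Delta_a=\pm1$, and $H_f$ is the group of translations of $B$. Both sides of (13) are $\pm1$ on a point. This proves (4) for SYM.

We turn to ABJM theory. Its cells are labelled by matchings $\tau$ of the $2k$ legs [13], with chords $(s_j,t_j)$, $s_j<t_j$, for $j=1,\dots,k$. The cell $OG_\tau$ consists of the null planes in $\Pi_f$, where $f(s_j)=t_j$ and $f(t_j)=s_j+n$. Give $S$ the symplectic form that pairs $e_{s_j}$ with $e_{t_j}$, and let

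$$
J_a=\{j:\ s_j<a\le t_j\}
$$

be the set of chords separating vertex $a$ from vertex $1$. Then $E_a$ contains $e_{s_j}$ for $j\in J_a$ and $e_{t_j}$ otherwise, so it is Lagrangian.

Take $H=H_\tau$ to be the connected stabilizer of this polygon in $Sp(S)$. It contains the diagonal torus $T$, so it is generated by $T$ and root subgroups. A root $e_b\mapsto e_b+ze_a$ is allowed precisely when the arc $(b,f(b)]$ lies inside the arc $(a,f(a)]$. This gives one symplectic root for each pair of chords that do not cross.

Explicitly, if the intervals $[s_i,t_i]$ and $[s_j,t_j]$ are disjoint, the root shifts $B_{ij}$. The other generators act by

$$
B\mapsto\gamma^{-T}B\gamma^{-1},\qquad\Phi\mapsto\Phi\gamma^{-1}, \tag{14}
$$

where $\gamma$ is either diagonal, or adds a multiple of row $j$ to row $i$ for a chord $i$ enclosing $j$.

Equation (11) now says that the dual points are Schur complements of one symmetric supermatrix:

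$$
X_a=X-\Phi Y_a\Phi^T,\qquad Y_a=(B_{J_a})^{-1},\qquad\Delta_a=\det B_{J_a}. \tag{15}
$$

Here $B_J$ is a principal submatrix, and its inverse is padded with zeros. Let $u_j$ be the $j$th unit vector of $\mathbb C^k$. Block inversion gives $Y_{a+1}-Y_a=c_ac_a^T$, where

$$
c_a=\sqrt{\frac{\Delta_a}{\Delta_{a+1}}}\,(1-Y_aB)u_j\quad(a=s_j),\qquad c_a=\sqrt{-\frac{\Delta_{a+1}}{\Delta_a}}\,(1-Y_{a+1}B)u_j\quad(a=t_j). \tag{16}
$$

So (3) holds with $\Lambda_a=\Phi c_a$. Since (3) fixes $\Lambda_a$ up to sign, its dual transformation follows from that of the $X_a$.

We include the signs in (16) among the integration data. On this cover $(\Delta_a\Delta_{a+1})^{1/2}$ is a rational function, odd in $c_a$. Its product over odd $a$ defines the square root in $\Omega$. The legs then have alternating parity under $\Lambda_a\to-\Lambda_a$, as the two ABJM multiplets require.

The matrix $C=(c_1,\dots,c_n)$ is null, because the differences $Y_{a+1}-Y_a$ sum to zero. Its columns are proportional to those in (12), so $C\in OG_\tau$. Its $j$th row is supported on $[s_j,t_j]$ and is nonzero at both ends. Call such a matrix *banded*.

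Every plane in $OG_\tau$ arises from exactly one $H_\tau$-orbit. Indeed, $f(s_j)=t_j$ gives a linear relation among the columns $s_j,\dots,t_j$ with nonzero end coefficients. Since $C=C^\perp$, these $k$ relations form a banded basis of $C$. A combination of its rows begins at the earliest of their starting points and ends at the latest of their endpoints. The banded basis is therefore unique up to the row operations $\gamma$ in (14).

Given this basis, put $Y_a=\sum_{b<a}c_bc_b^T$. Its $j$th row vanishes for $a\le s_j$ by bandedness, and for $a>t_j$ by nullity. So $Y_a$ is supported on $J_a\times J_a$. At $a=s_j$, the matrix $Y_a$ is the Schur complement of the nonzero $jj$ entry of $Y_{a+1}$. At $a=t_j$ their roles are exchanged. Starting from $J_1=\emptyset$, we conclude that every $Y_a$ is invertible on $J_a$, and that consecutive inverses agree where both are defined.

Two chords lie together in $J_a$ for a consecutive range of $a$, so these inverses assemble into one matrix $B$. The only undetermined entries belong to pairs of disjoint intervals, and these are exactly the entries shifted by $H_\tau$. Thus $H_\tau$ acts freely on the cover of $\{\Delta_1\cdots\Delta_n\neq0\}$, with quotient $OG_\tau$.

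Now we compare measures. For a null $C$ we have $\delta(C\Lambda)\,d\Lambda=d\Phi$, with $\Lambda=\Phi C$. This is immediate in the gauge $C=(1\,|\,iO)$ with $O$ orthogonal, and the two sides have the same $GL(k)$ weight.

Consider first the top cell, $(s_j,t_j)=(j,j+k)$, for which $H=T$. Rescale the $j$th row and column of (7). Then $dB$ has weight $k+1$, $d\Phi$ has weight $2-3=-1$, and $\prod_a\Delta_a^{-1/2}$ has weight $-k$. So $\Omega$ is $T$-invariant.

Here $C=(U\,|\,iL)$, with $U$ upper triangular, $L$ lower triangular and $B^{-1}=UU^T=LL^T$. Fix $T$ by $U_{jj}=1$, and write $A=U^{-1}$. The Cholesky Jacobian depends only on diagonal entries, so $dB/{\rm vol}\,T=dA$. We also have

$$
\Delta_1=\dots=\Delta_{k+1}=1,\qquad\Delta_{k+1+m}=\prod_{j>m}L_{jj}^{-2}\quad(1\le m<k).
$$

The matrix $O=AL$ is orthogonal, and $AC=(1\,|\,iO)$. In this gauge the measure in (2) is $dO/(M_1\cdots M_k)$, where $dO$ is Haar measure. Take the strictly upper triangular part of

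$$
O^{-1}dO=L^{-1}(A^{-1}dA)L+L^{-1}dL .
$$

Since $\det L=\pm1$, the Haar measure is

$$
dO=\prod_{i<j}\frac{L_{jj}}{L_{ii}}\;dA=\frac{dA}{\Delta_1\cdots\Delta_n}.
$$

Up to a constant, $M_{m+1}$ is the leading $m\times m$ minor of $O$. By orthogonality this equals the complementary minor up to sign, which is $\prod_{j>m}L_{jj}=\Delta_{k+1+m}^{-1/2}$. Hence

$$
\frac{dO}{M_1\cdots M_k}=\frac{dA}{(\Delta_1\cdots\Delta_n)^{1/2}},
$$

which is (4) for the integral (2) itself.

For any other matching $\tau$, there is an $a$ with $f(a)>f(a+1)$. The legs $a$ and $a+1$ then belong to distinct chords that do not cross. Exchanging these endpoints gives a matching $\tau'$ with one more crossing. Since $\Omega$ is independent of the base vertex, we may take $a=1$, with chord $1$ enclosing chord $2$ in $\tau$.

The two polygons differ only in that $J_2=\{1\}$ and $J'_2=\{2\}$. Thus $\Omega_{\tau'}=(B_{11}/B_{22})^{1/2}\,\Omega_\tau$. The pairs $(c_1,c_2)$ and $(c'_1,c'_2)$ are $B$-orthonormal bases of the same plane. With a suitable choice of signs they differ by a rotation through an angle $\theta$, where

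$$
\cos\theta=\frac{B_{12}}{\sqrt{B_{11}B_{22}}},\qquad\cot\theta=\frac{B_{12}}{\sqrt{\Delta_3}} .
$$

This angle is $H_{\tau'}$-invariant. The one extra generator of $H_\tau$ sends $B_{12}$ to $B_{12}+zB_{11}$ and fixes $B_{11}$ and $\Delta_3$. Along its orbits,

$$
\sqrt{\frac{B_{11}}{B_{22}}}\;dz=\sqrt{\frac{\Delta_3}{B_{11}B_{22}}}\;d\cot\theta=-\frac{d\theta}{\sin\theta}.
$$

We conclude that

$$
\frac{\Omega_{\tau'}}{{\rm vol}\,H_{\tau'}}=\pm\,\frac{d\theta}{\sin\theta}\;\frac{\Omega_\tau}{{\rm vol}\,H_\tau}. \tag{17}
$$

Since $\theta$ is $T$-invariant, this carries $T$-invariance from the top cell to every cell. It also shows that the form for $\tau$ is the residue at $\theta=0$ of the form for $\tau'$. By descending induction on the number of crossings, the right side of (4) is the iterated residue of (2) on $OG_\tau$. This completes the proof of (4).

A rotation of two adjacent legs with weight $d\theta/\sin\theta$ is the ABJM BCFW bridge [9,13]. Our forms are therefore those of the reduced on-shell diagrams, and every BCFW term of every tree amplitude has the representation (4).

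The result can be made fully explicit. Let $K_j$ be the set of chords enclosing $j$. Fix $H_\tau$, up to finitely many signs, by setting $B_{jj}=1$ and setting $B_{ij}=0$ whenever $i$ and $j$ do not cross. On this slice the Faddeev–Popov matrix is block triangular. Its nonconstant diagonal blocks are the matrices $B_{K_j}$, so

$$
\boxed{\;{\cal L}^{\rm ABJM}_\tau=\int\prod_{\substack{i<j\\ i\text{ crosses }j}}dB_{ij}\;\;\frac{\prod_{j=1}^k\det B_{K_j}}{\prod_{a=1}^{2k}\big(\det B_{J_a}\big)^{1/2}}\;\;\delta^{2k|3k}\big(C(B)\,\Lambda\big)\;} \tag{18}
$$

with $C(B)$ given by (16). No on-shell graph has to be chosen, and the graph-dependent Jacobian of [13] is already included. Principal minors of symmetric matrices have appeared before in the closely related Ising model, where their relation to the orthogonal Grassmannian has been discussed as a twist [14].

As a check, take $k=2$ and $B_{12}=\sin\phi$. The measure in (18) is $d\phi$, and (16) gives

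$$
C=\begin{pmatrix}1&-\tan\phi&i\sec\phi&0\\0&\sec\phi&-i\tan\phi&i\end{pmatrix}.
$$

Passing to the gauge $(1\,|\,iO)$ extracts a factor $\sec\phi$ from the delta function, and $O$ is a rotation through $\phi$. The resulting $d\phi/\cos\phi$ is the measure $dO/(M_1M_2)$ of (2). At six points the top cell has measure

$$
\frac{dB_{12}\,dB_{13}\,dB_{23}}{\sqrt{(1-B_{12}^2)(1-B_{23}^2)\det B}} .
$$

We can now see why momentum supertwistors are special to chiral SYM. Take the top cell with $q=0$ and $2\le k\le n-2$. The intersection of $R$ with $(E_a\cap E_{a+1})\oplus V$ is generically a line. Its image in $V$ is $X_a\cap X_{a+1}$, which is the momentum supertwistor ${\cal Z}_a$. Since $R$ has dimension $(n-k+2|0)$, the $n$ lines obey $k-2$ linear relations $D\cdot{\cal Z}=0$. These are the constraints of the $G(k-2,n)$ integral of [5,6].

In ABJM theory there is an obstruction. *No map from the dual polygons to $\mathbb P^{3|6}$ commutes with $\mathfrak{osp}(6|4)$, even locally, and even if the map may depend on all of $R$.*

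By (9) it suffices to consider maps defined on $R$. Take any point at which the odd coordinates vanish. There $R=R_0\oplus F$, where $R_0\subset S\oplus\mathbb C^4$ and $F\subset\mathbb C^6$ is a null three-plane. An odd generator $u\otimes\chi\in\mathbb C^4\otimes\mathbb C^6$ sends $Z\in\mathbb C^4$ to $\langle u,Z\rangle\chi$, and sends $\psi\in\mathbb C^6$ to a multiple of $(\chi,\psi)u$.

If $\chi\in F$, this generator maps $R_0$ into $F$ and kills $F$. It preserves $R$, so its vector field vanishes at our point. An equivariant map would force it to vanish at the image point $[Z]\in\mathbb P^3$ as well. But its value there is $\langle u,Z\rangle\chi$, which is nonzero for suitable $u$ and $\chi$. This contradiction accounts for the difficulty met in [2].

Finally, the symmetry determines the integrand. Multiply (4) by a meromorphic function of $C$, which is a function of $B$ alone on each sheet. The dual generator with $g_{12}=\kappa$ acts by $\delta B=-\tilde\Phi\kappa\Phi$. As $\kappa$, $\Phi$ and $\tilde\Phi$ vary, these variations include all rank-one matrices, or all symmetric ones for ABJM. They span every direction in $B$, so (9) persists only if the function is locally constant. For SYM this is a version of the uniqueness results of [15]. For ABJM it gives uniqueness on each cell among integrands covariant under the action on $R$, although it does not classify invariants modulo total derivatives.

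Both superconformal symmetries are visible in the single chart (7). The ordinary one holds at each fixed $B$, because the integral over the off-diagonal blocks gives the superconformal delta functions of (1) or (2). The dual one acts on $R$ and mixes the blocks. Whether this description has a worldsheet counterpart that could take the place of the singular fermionic T-duality of $AdS_4\times\mathbb{CP}^3$ remains open.
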